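\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bu}{\mathfrak{b}}
\newcommand{\x}{{\bf x}}
\newcommand{\n}{{\bf n}}
\newcommand{\e}{{\bf e}}
\newcommand{\q}{{\bf q}}
\newcommand{\uu}{{\bf u}}
\newcommand{\mat}[3]{\begin{pmatrix}#1&#2\\#2&#3\end{pmatrix}}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}{\par\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\title{Dynamic balancing of spatial single-loop mechanisms\\ using poles and screw geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we ask which closed chains with revolute joints can be dynamically balanced by the mass distribution of their links alone. For rational motions, the balancing constraints are reduced to linear conditions at the complex poles of the trajectories. From these conditions we obtain a balanced Goldberg five-bar mechanism, an open family of balanced six-bar mechanisms with skew axes, a balanced seven-bar mechanism, and a balanced eight-bar mechanism with two degrees of freedom. Five is the least number of joints for a non-planar example. Using screw geometry, we then prove that the self-motions of a redundant serial chain are never all reactionless. It follows that no closed chain with more than twelve revolute joints can be balanced, whatever its geometry.
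\end{abstract}

\section{Introduction}

A dynamically balanced mechanism transmits no inertial force and no inertial moment to its base. This is valuable in fast machines, in precision instruments and on spacecraft. The forces can often be cancelled with counterweights \cite{BL}. The moments usually call for gears, counter-rotating wheels or additional loops. It is therefore of interest to know the mechanisms for which a suitable shape of the links is enough.

For planar four-bar mechanisms the answer is known. Ricard and Gosselin \cite{RG} found balanced examples, and Moore, Schicho and Gosselin \cite{MSG} proved that the only ones are antiparallelograms and deltoids whose long sides exceed the short ones by a factor of more than $\sqrt2$. Such four-bars have been assembled into spatial mechanisms with many loops \cite{GVCW,WG}. For a single spatial loop, the known results are mostly negative. Spherical four-bars cannot be balanced \cite{MSG2}; see also \cite{Moore}. De Jong, M\"uller and Herder \cite{JMH} gave a method for computing the linear balancing constraints of a given spatial linkage, and found a balanced mechanism with three legs. The remaining difficulty is to find a geometry for which these constraints have a solution with positive masses and inertias. To our knowledge, no balanced single loop with skew consecutive axes has been described, and no bound on the number of joints of a balanced loop was known.

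The aim of this paper is to treat closed chains with any number $n$ of revolute joints in space. We show that balanced non-planar chains exist for $n=5,6,7,8$, and that they do not exist for $n\le4$ or $n\ge13$. No genericity assumption is made in the negative results. They also show that the list of \cite{MSG} is complete among all planar and spherical single loops. The cases $9\le n\le12$ are left open.

Our examples are built from the linkages which Heged\"us, Schicho and Schr\"ocker \cite{HSS} obtained by factorizing motion polynomials. We describe these linkages by the partial fractions of their trajectories. Working at complex points where the motion degenerates is an idea of bond theory \cite{Bonds}, and similar expansions with isotropic residues occur in soliton theory \cite{BKL}. We also borrow the use of a balanced four-bar in place of a rigid link from \cite{GVCW}, and the locking of joints at generic angles from \cite{GLS}.

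The paper has the following plan. First, we set up the model. Next, we derive the balancing constraints for rational motions. Then, we prove the theorem on redundant chains; this section is independent of the previous one. Finally, we apply both tools to each number of joints and collect the results in a table.

\section{Model}

\subsection{Representation of closed chains}

A closed chain has joint axes $L_1,\dots,L_n$ and joint angles $\theta_1,\dots,\theta_n$. For $1\le j<n$, link $j$ joins $L_j$ to $L_{j+1}$. The base joins $L_n$ to $L_1$ and is at rest. Collisions between links are ignored.

The mass distribution of a link matters only through its {\em moment form} $(f,g)\mapsto\int fg$, where $f,g$ are affine functions on the link and the integral is taken with respect to mass. We require this form to be positive definite. Every positive definite form is the moment form of a solid body, for instance of a homogeneous ellipsoid.

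\subsection{Kinematic model}

The closure constraint defines an algebraic set in the coordinates $e^{i\theta_j}\in\C^*$.

\begin{Definition}
A {\em mode} is an irreducible component of this set in which the real configurations are Zariski dense and on which no joint angle is constant. Its dimension $m$ is its {\em mobility}.
\end{Definition}

We always have $m\ge n-6$, and $m\ge n-3$ for planar or spherical chains. Let $\g$ be the six-dimensional space of twists, and let $S_j\in\g$ be the unit rotation about $L_j$. Joint velocities satisfy $\sum\dot\theta_jS_j=0$. Hence the $S_j$ span at most $n-m$ dimensions at every point of a component of dimension $m$.

\subsection{Dynamic balancing}

\begin{Definition}
A chain is {\em balanced} in a mode if every motion in that mode satisfies
\begin{equation}
\int\dot\x=0,\qquad\int\x\times\dot\x=0 . \label{eq:bal}
\end{equation}
Here $\x$ is the position of a mass point, and an integral without a subscript extends over all moving links.
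\end{Definition}

\begin{Remark}\label{rem:lock}
Choose a generic real point of a balanced mode, and lock some joints whose angles generate a field of transcendence degree $\rho<m$. The point is smooth and lies on no other component. After merging links across all joints that no longer move, we therefore obtain a balanced mode of a shorter chain, of mobility $m-\rho$.
\end{Remark}

\section{Rational motions}

\subsection{Bodies with prescribed poles}

Our {\em data} consist, for $k=1,\dots,p$, of distinct numbers $t_k$ in the upper half-plane, points $\q_k\in\R^3$, and isotropic vectors $\n_k\in\C^3$ whose real and imaginary parts are orthonormal. We only need $p\le3$. Put
\[
\uu_k=\mathrm{Re}\,\n_k\times\mathrm{Im}\,\n_k,\qquad z_k=\frac{t-\bar t_k}{t-t_k}.
\]
Negative indices denote conjugates: $t_{-k}=\bar t_k$, $\n_{-k}=\bar\n_k$, $z_{-k}=1/z_k$, $\ell_{-k}=\bar\ell_k$. The dot product is complex bilinear.

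\begin{Definition}
For $I\subset\{1,\dots,p\}$, let $B_I$ be the set of curves
\[
\x(t)=\x_0+\sum_{k\in\pm I}\ell_kz_k\n_k,\qquad\x_0\in\R^3,\ \ell_k\in\C,
\]
such that
\begin{equation}
\n_k\cdot\bigl(\x^{(k)}(t_k)-\q_k\bigr)=0\qquad(k\in I), \label{eq:body}
\end{equation}
where $\x^{(k)}=\x-\ell_kz_k\n_k$. For $k\notin I$ we put $\ell_k=0$.
\end{Definition}

The next theorem is the hypercube linkage of \cite{HSS} in these coordinates.

\begin{Theorem}\label{th:body}
The set $B_I$ consists of the trajectories of the points of a rigid body, and $\x_0,\ell_k$ are affine functions on this body. For $k\notin I$, the bodies $B_I$ and $B_{I\cup\{k\}}$ have exactly a line in common, so they are joined by a moving revolute joint.
\end{Theorem}

\begin{Proof}
The system (\ref{eq:body}) has $2|I|$ real equations and $3+2|I|$ real unknowns. If ${\bf d}(t)$ solves the homogeneous system, then ${\bf d}\cdot{\bf d}$ has no poles and is constant. So evaluation at a real $t$ is injective on the homogeneous solutions. They therefore form a space of dimension three, the equations are independent, and the distances between curves of $B_I$ are constant.

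Write these curves as $Q(t){\bf p}+{\bf v}(t)$ with $Q$ orthogonal and ${\bf p}\in\R^3$. For $k\notin I$, equation (\ref{eq:body}) is a complex affine equation for ${\bf p}$. Its gradient $Q(t_k)^T\n_k$ is isotropic and nonzero, so it defines a real line.
\end{Proof}

The body $B_\emptyset$ is at rest and will be our base. The body $B_k$ is a crank which turns about the line through $\q_k$ with direction $\uu_k$.

\subsection{Balancing constraints}

Give masses to some of the bodies. For distinct $k,l\in\{\pm1,\dots,\pm p\}$ put
\begin{equation}
\Omega_{kl}=-\frac{(t_k-\bar t_k)(t_l-\bar t_l)}{(t_k-t_l)^2}\int\ell_k\ell_l . \label{eq:Omega}
\end{equation}
In particular, $\Omega_{k,-k}=\int|\ell_k|^2$.

\begin{Theorem}\label{th:crit}
The equations (\ref{eq:bal}) hold if and only if, for $k=1,\dots,p$,
\begin{gather}
\int\ell_k=0,\label{eq:F}\\
\int\ell_k\ \uu_k\cdot\x^{(k)}(t_k)=0,\label{eq:P}\\
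\sum_l\Omega_{kl}\n_l=0\quad\text{for a suitable choice of }\Omega_{kk}.\label{eq:R}
\end{gather}
\end{Theorem}

\begin{Proof}
Both integrals in (\ref{eq:bal}) are real rational functions of $t$ which vanish at infinity. So they are zero exactly when they have no pole at any $t_k$. For the first integral this is (\ref{eq:F}). For the second, put $s=t-t_k$ and $c=(t_k-\bar t_k)\ell_k$. The polar part of $\x\times\dot\x$ is
\[
\frac{c}{s^2}\,\n_k\times\x^{(k)}(t_k)+\frac{2c}{s}\,\n_k\times\dot\x^{(k)}(t_k).
\]
Hence $\int\ell_k\x^{(k)}(t_k)$ and $\int\ell_k\dot\x^{(k)}(t_k)$ must be multiples of $\n_k$. The latter condition is (\ref{eq:R}). A vector is a multiple of $\n_k$ exactly when it is orthogonal to $\n_k$ and $\uu_k$. By (\ref{eq:body}) and (\ref{eq:F}), the former condition therefore reduces to (\ref{eq:P}).
\end{Proof}

\begin{Remark}\label{rem:crank}
On the crank $B_k$, the function $\ell_k$ is a complex coordinate across the axis, and $h=\uu_k\cdot\x_0$ is the height along it. The crank contributes only $\int_{B_k}\ell_k$, $\int_{B_k}\ell_kh$ and $\int_{B_k}|\ell_k|^2$ to the constraints. The first two can be arbitrary and the third can be any positive number: the moment form is made positive definite by taking $\int_{B_k}1$ and $\int_{B_k}h^2$ large. So if $B_k$ is a link, then (\ref{eq:F}) and (\ref{eq:P}) can always be met for this $k$.
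\end{Remark}

\subsection{Symmetric data}\label{sec:sym}

In the examples we take $(t_1,t_2,t_3)=(i,2i,4i)$ and
\[
\e_0=(1,0,0),\quad\e_k=(0,\cos\gamma_k,\sin\gamma_k),\quad\n_k=\e_0+i\e_k,\quad\q_k=a_k\e_0 .
\]
Write $\ell_k=\xi_k+i\eta_k$ and $\x_0=(X_0,Y_0,Z_0)$. Then $\x(\infty)=\x_0+2\sum_{l>0}(\xi_l\e_0-\eta_l\e_l)$, and
\begin{equation}
\x^{(k)}(t_k)=\x_0+\sum_{0<l\ne k}\bigl[(\sigma_{kl}\xi_l+i\tau_{kl}\eta_l)\e_0+(i\tau_{kl}\xi_l-\sigma_{kl}\eta_l)\e_l\bigr]. \label{eq:xk}
\end{equation}
Here $\sigma$ and $\tau$ are antisymmetric, with
\[
\sigma_{21}=\sigma_{32}=\tfrac{10}3,\quad\tau_{21}=\tau_{32}=\tfrac83,\quad\sigma_{31}=\tfrac{34}{15},\quad\tau_{31}=\tfrac{16}{15}.
\]
The equations (\ref{eq:body}) split into equations for $X_0,\xi_l$ and equations for $Y_0,Z_0,\eta_l$. Accordingly, the affine functions on a body split into a plane of {\em even} functions, containing $1,X_0,\xi_l$, and a plane of {\em odd} functions, containing $Y_0,Z_0,\eta_l$. On all links other than cranks we make these planes orthogonal. Such a moment form is given by two positive definite Gram matrices of size two.

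Put $\Xi_{kl}=\int\xi_k\xi_l$ and $H_{kl}=\int\eta_k\eta_l$, and let $\chi_{12}=\chi_{23}=5/4$, $\chi_{13}=17/8$. Suppose that $\Phi,\Psi$ are real symmetric $3\times3$ matrices with $\sum_l\Phi_{kl}=0$ and $\sum_l\Psi_{kl}\e_l=0$, such that
\begin{equation}
\begin{gathered}
\Xi_{kl}=\Phi_{kl}+\chi_{kl}\Psi_{kl},\qquad H_{kl}=\chi_{kl}\Phi_{kl}+\Psi_{kl}\qquad(k<l),\\
\Xi_{kk}+H_{kk}=2(\Phi_{kk}+\Psi_{kk}).
\end{gathered}\label{eq:PhiPsi}
\end{equation}
Then (\ref{eq:R}) holds, because (\ref{eq:Omega}) agrees with $\Omega_{kl}=2(\Phi-\Psi)_{kl}$ and $\Omega_{k,-l}=2(\Phi+\Psi)_{kl}$ for $k,l>0$.

\section{Screw geometry}

We work in projective space, so parallel lines meet. Lines are identified with twists of pitch zero, and lines at infinity with translations. The symbol $\perp$ refers to the reciprocal product on $\g$; two lines are reciprocal exactly when they meet. The lines through a point $P$ form the {\em bundle} $\bu(P)=\bu(P)^\perp$, of dimension three.

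Consider an open chain with axes $L_1,\dots,L_k$, consecutive axes being distinct. Let $R_j$ be the group of rotations about $L_j$. For $U\subset\g$, let $[U]_j$ be the span of $S_j$ and $R_jU$. Put
\[
U_j^\pm=[S_{j\pm1}]_j,\qquad E_3^-=[U_2^-]_3,\qquad E_4^-=[E_3^-]_4,
\]
and define $E_{k-2}^+$ and $E_{k-3}^+$ in the same way from the other end.

\begin{Lemma}\label{lem:screw}
a) If $L_1$ and $L_2$ meet in $o$, then $U_2^-=\bu(o)$. If they are skew, let $o\in L_2$ be the foot of their common perpendicular. Then $(U_2^-)^\perp$ is a pencil: it consists of the twists of one fixed pitch whose axes meet $L_2$ at right angles in $o$. In both cases we call $o$ the {\em centre} of $U_2^-$.

b) Suppose that $L_1,L_2,L_3$ are not concurrent. Then $E_3^-=\g$ or $E_3^-=S_3^\perp$. In the second case $o\in L_3$ and $\bu(o)\subset U_2^-$. In both cases $E_4^-=\g$.
\end{Lemma}

\begin{Proof}
The first statement of (a) is clear. In the skew case, take $o$ as origin, let $\uu$ be the direction of $L_2$, and let $a,\beta$ be the signed distance and angle between the axes. Then $U_2^-$ is spanned by $(\uu,0)$, $(0,\uu)$ and the twists $(\e,-a\cot\beta\,\e)$ with $\e$ orthogonal to $\uu$. So $(U_2^-)^\perp$ consists of the twists $(\e,a\cot\beta\,\e)$.

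For (b), note that $(E_3^-)^\perp$ is an $R_3$-invariant subspace of $(U_2^-)^\perp$. Suppose that its dimension is at least two. Then $o$ is the only common point of its axes, so $o\in L_3$. As the axes are not concurrent, $(U_2^-)^\perp$ is a pencil. It is $R_3$-invariant, which gives the contradiction $L_2=L_3$. Hence $(E_3^-)^\perp$ consists of invariant twists reciprocal to $S_3$, and these are multiples of $S_3$. If $S_3\in(U_2^-)^\perp$, then $o\in L_3$ and the pitch in (a) is zero, so $\bu(o)\subset U_2^-$. Finally, $S_3^\perp$ is not $R_4$-invariant, so $E_4^-=\g$.
\end{Proof}

Let link $j$ of the open chain have the inertia operator $N_j:\g\to\g^*$, which is symmetric and positive definite. A relation $\sum\lambda_jS_j=0$ is an infinitesimal {\em self-motion}: a motion of the links $1,\dots,k-1$ with both ends at rest. Its total momentum is
\[
\sum_j\lambda_jM_jS_j,\qquad M_j=N_j+\dots+N_{k-1},\quad M_k=0 .
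\]

\begin{Theorem}\label{th:red}
Suppose that $S_1,\dots,S_k$ are linearly dependent for all $(\theta_2,\dots,\theta_{k-1})$ in a nonempty open set. Then at some point of this set there is a self-motion with nonzero momentum.
\end{Theorem}

If two consecutive axes coincide, the link between them can spin and the conclusion is immediate. So the theorem holds without our assumption on the axes.

\begin{Proof}
Take a counterexample with $k$ minimal. Shrink the open set so that it is connected and all ranks below are constant. Then $S_1,\dots,S_{k-1}$ and $S_2,\dots,S_k$ are bases of the same space $V$, and $k\le7$. Write $V_j$ for the span of $S_1,\dots,S_j$. Since all momenta vanish, there is a linear map $K:V\to\g^*$ with $KS_j=M_jS_j$ for all $j$. The maps $K_j=K-M_j$ satisfy
\begin{equation}
K_jS_j=0,\qquad K_{j+1}-K_j=N_j . \label{eq:K}
\end{equation}
We shall show that $V=\g$ and that the $K_j$ are symmetric, which will contradict (\ref{eq:K}).

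Turning joint $j$ rotates the front of the chain (links before $j$) relative to the back (the other links). Let $W\subset V$ be a subspace depending on the configuration. We call $W$ {\em front-fixed at $j$} if $W$ and $K_j|_W$, seen from the front, do not change when joint $j$ is turned. {\em Back-fixed} is defined likewise. We call $W$ {\em steady at $j$} if $W$ and $K_j|_W$ are constant in the frames of both links $j-1$ and $j$, whichever angles vary. In that case $W$ is $R_j$-invariant and $K_j|_W$ commutes with $R_j$.

By (\ref{eq:K}), the space $\R S_i$ and any space steady at $i$ are front-fixed at every $j\ge i$ and back-fixed at every $j\le i$. Sums of front-fixed spaces are front-fixed, and similarly for the back. We use the following rule and its mirror image.

\begin{quote}
$(*)$ Let $U$ and $K_j|_U$ be constant in the frame of link $j-1$. If $U$ lies in a space $W$ that is back-fixed at $j$, then $[U]_j$ lies in $W+\R S_j$ and is steady at $j$.
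\end{quote}

Indeed, turning joint $j$ with the back at rest shows that $RT\in W$ and $K_jRT=RK_jT$ for $T\in U$ and $R\in R_j$ near the identity. By analyticity this holds for all $R$, and it determines $K_j$ on $[U]_j$. The first hypothesis of $(*)$ holds if $U=\R S_{j-1}$ or if $U$ is steady at $j-1$.

\medskip\noindent{\em Step 1: if $L_{j-1},L_j,L_{j+1}$ pass through $P$, then $\bu(P)$ is not steady at $j$.}

Otherwise $\langle K_jT,T\rangle$ is an $R_j$-invariant quadratic form on $\bu(P)$ which vanishes at $S_j$. Since $R_j$ rotates a complementary plane, the form is semidefinite. But by (\ref{eq:K}) it is positive at $S_{j-1}$ and negative at $S_{j+1}$.

\medskip\noindent{\em Step 2: let $U$ be one of $U_{j-1}^\pm$ and steady at $j-1$, and let $U'=U_{j+1}^+$ be steady at $j+1$. Suppose that neither is a bundle with centre on $L_j$. If $W=U+\R S_j+U'$ is not $\g$, then $W=S_j^\perp$ and $W$ is steady at $j$.}

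The spaces $A=U+\R S_j$ and $A'=U'+\R S_j$ have dimension at least four. If one contains the other, the claim follows from $(*)$ and Lemma \ref{lem:screw}(b). Otherwise both have dimension four and $W$ has dimension five. Then $A^\perp$ and $A'^\perp$ have a common nonzero element for every $\theta_j$.

Let $o,o'$ be the centres of $U,U'$. The axes of $A^\perp$ lie in a finite plane $\pi$ which is not perpendicular to $L_j$. Indeed, if $U$ is a bundle, then $\pi$ is spanned by $o$ and $L_j$. If not, then $S_j\in U$, so $L_j$ is not parallel to $L_{j-1}$, and $\pi$ is perpendicular to $L_{j-1}$. The axes of $A'^\perp$ pass through $o'$. So the orbit $R_jo'$ lies in $\pi$, which forces $o'\in L_j$. In the same way $o\in L_j$.

Thus $U^\perp$ is a pencil, reciprocal to the line $L_j\ne L_{j-1}$ through $o$. Its pitch must be zero, so $\bu(o)\subset U$. The space $\bu(o)\cap A'$ has dimension at least two, and $(*)$ applied to it shows that $\bu(o)$ is steady at $j$. The same holds for $\bu(o')$. By Step 1, $o\ne o'$. Hence $W=\bu(o)+\bu(o')=S_j^\perp$.

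\medskip\noindent{\em Step 3: after reversing the chain if necessary, $E_3^-$ is steady at $3$.}

The space $V$ is back-fixed at $2$ and front-fixed at $k-1$. By $(*)$, $U_2^-$ and $U_{k-1}^+$ are steady. In particular $k\ge4$, and by Step 1 neither the first three nor the last three axes are concurrent. Let $b$ be minimal with $U_2^-\subset V_b$, so that $4\le b\le k-1$. Then $V_b=U_2^-+V_{b-1}$ is front-fixed at $b-1$. Hence $U_{b-1}^+\subset V_b$ is steady at $b-1$.

If $b=k-1$, then $(*)$ shows that $E_{k-2}^+$ is steady, and we reverse the chain. Otherwise $b\le5$. If $b=5$, the claim follows from Step 2 with $j=3$. If $b=4$, then $(U_2^-)^\perp$ and $(U_3^+)^\perp$ share a plane, so they have the same centre, which lies on $L_2$ and $L_3$. By Step 1 neither is a bundle. So the two pencils coincide and $L_2=L_3$, a contradiction.

\medskip\noindent{\em Step 4: $k=7$, the space $E_5^+$ is steady at $5$, and $\g$ is steady at $4$.}

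If $V\ne\g$, then $V=E_3^-=S_3^\perp$ and $k=6$. This space is front-fixed at $4$, so it contains $E_4^+\supset S_4^\perp$, which is impossible. Hence $V=\g$ and $k=7$.

If $E_3^-+V_5=\g$, then $\g$ is front-fixed at $5$ and $E_5^+$ is steady. Otherwise $V_5=E_3^-=S_3^\perp$, and by $(*)$ the space $U_4^+\subset S_3^\perp$ is steady at $4$. It is not a bundle, since its centre would lie on $L_3$, against Step 1. Apply Step 2 with $j=5$ and $U=U_4^+$. One possibility is that $S_5^\perp\supset U_6^+$ is steady at $5$. The other is that $\g=U_4^++U_6^+$ is back-fixed at $4$, so that $E_4^-=\g$ is steady at $4$. In both cases $(*)$ shows that $E_5^+$ is steady.

If now $E_3^-+\R S_4=\g$, then $E_4^+=\g$ is steady at $4$ by $(*)$. Otherwise $L_3$ and $L_4$ meet in a point $P$, and $\bu(P)\subset E_3^-$. This bundle meets $E_5^+$ in dimension at least two, so it is steady at $4$ by $(*)$. By Step 1, $P\notin L_5$. Hence $\g=\bu(P)+E_5^+$ is back-fixed at $4$, and $E_4^-=\g$ is steady at $4$.

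\medskip\noindent{\em Step 5: the $K_j$ are symmetric.}

The form $\alpha(T,T')=\langle K_jT,T'\rangle-\langle K_jT',T\rangle$ does not depend on $j$. It is $R_4$-invariant, and its restrictions to $E_3^-$ and $U_2^-$ are invariant under $R_3$ and $R_2$ respectively. Use homogeneous coordinates to identify $\g$ with $\Lambda^2\R^4$. By the isomorphism $\mathfrak{so}(3,3)\cong\mathfrak{sl}_4(\R)$, there is a unique traceless endomorphism $F$ of $\R^4$ such that $\alpha(T,T')$ is the reciprocal product of $FT$ and $T'$. Here $F$ acts on $\Lambda^2\R^4$ as a derivation. It commutes with $R_4$.

Suppose that $F\ne0$. We claim that, for some real $c$, the image of $F-c$ is a point $P\in L_3\cap L_4$.

If $E_3^-=\g$, then $F$ also commutes with $R_3$. Rotations about two skew lines generate all displacements, and only scalars commute with these. So $L_3$ and $L_4$ meet in a point $P$, and $R_3,R_4$ generate a spherical or planar group. The maps commuting with this group are the sums of a scalar and a map into $P$. This proves the claim in this case.

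Let $E_3^-=S_3^\perp$, and let $o$ be as in Lemma \ref{lem:screw}(b). On $\bu(o)$ the form $\alpha$ is invariant under $R_2$ and $R_3$, so it vanishes there. Thus $F$ preserves $\bu(o)=\bu(o)^\perp$, and $(F-c)o=0$ for some $c$. By Step 1, $o\notin L_4$. So $F-c$ vanishes on the plane of the circle $R_4o$. Its image is therefore a point $P$, and $P\in L_4$ by invariance. Next, $R_3$-invariance gives $\alpha(S_3,S_3^\perp)=0$, so $F$ preserves $L_3$. It also shows that the map induced by $F$ on
\[
S_3^\perp/\R S_3=L_3\otimes(\R^4/L_3)
\]
commutes with $R_3$. Hence so does the map induced by $F-c$ on $\R^4/L_3$. This map has rank at most one, so it is zero, and $P\in L_3$. The claim follows.

The number $c$, and hence $P$, is determined by $F$. The same argument from the other end gives $P\in L_5$. This contradicts Steps 1 and 4, so $F=0$.

\medskip\noindent{\em Step 6.}
By (\ref{eq:K}), $K_1<K_2<\dots<K_7$ is a strictly increasing sequence of singular symmetric $6\times6$ matrices. Each of the six ordered eigenvalues increases strictly, so it vanishes at most once. There can be no seven singular terms, and the proof is complete.
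\end{Proof}

\section{Balancing}

\subsection{Problem description}

The problem is to decide for which $n$ there is a closed chain with $n$ revolute joints which is balanced in some mode. The rest of this section proves the following theorem. Part (b) relies on earlier work and is included to show that part (c) is optimal.

\begin{Theorem}\label{th:main}
\begin{enumerate}
\item[a)] A balanced chain has $4\le n\le12$. If it is planar or spherical, then $n=4$.
\item[b)] Every balanced chain with four joints is planar.
\item[c)] There is a balanced Goldberg chain with five joints in which any two consecutive axes are skew.
\item[d)] For a nonempty open set of data, the bodies $B_\emptyset,B_1,B_{13},B_{123},B_{23},B_2$ form a chain with six joints, mobility one and skew consecutive axes, which can be balanced.
\item[e)] There are balanced non-planar chains with seven joints and mobility one, and with eight joints and mobility two.
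\end{enumerate}
\end{Theorem}

\subsection{Four joints}

In a balanced mode no two axes coincide, since the part between them could spin as a rigid body. By Delassus \cite{Del}, a mobile chain with four revolute joints and distinct axes is planar, spherical or a Bennett linkage. It is proved in \cite{MSG2} that a spherical four-bar cannot be dynamically balanced. The Bennett linkage has been examined in \cite{Moore,JMH}; here is a short proof that it cannot be balanced either.

Its opposite joint angles agree up to sign, and the product of the tangents of two adjacent half-angles is a constant other than $0,\pm1$ \cite{Ben}. In a suitable parameter, the joint rotations are therefore $z_1,z_2,z_1,z_2$ up to sign and inversion, with $t_1\ne t_2$. A trajectory of the coupler is obtained by rotating a curve regular at $t_k$ by $z_k$ about the $k$-th fixed axis. So it satisfies (\ref{eq:body}), and the chain is $B_\emptyset,B_1,B_{12},B_2$.

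The fixed axes are not parallel, so there is only one linear relation among $\n_{\pm1},\n_{\pm2}$. By (\ref{eq:R}), $\Omega$ has rank at most one. Hence $\Omega_{1,-2}\Omega_{2,-1}=\Omega_{1,-1}\Omega_{2,-2}$, that is,
\[
\Bigl|\int\ell_1\bar\ell_2\Bigr|^2=\Bigl(1+\frac{|t_1-t_2|^2}{4\,\mathrm{Im}\,t_1\,\mathrm{Im}\,t_2}\Bigr)^2\int|\ell_1|^2\int|\ell_2|^2 .
\]
This contradicts the Cauchy--Schwarz inequality and proves (b).

\subsection{Five joints}\label{sec:five}

Take symmetric data with $(\gamma_k)=(-120^\circ,0,120^\circ)$ and $(a_k)=(-7,0,7)$. By (\ref{eq:xk}), the equations (\ref{eq:body}) read
\begin{align*}
k=1:&& X_0&=-7+\tfrac{14}3\xi_2+\tfrac{14}5\xi_3,&\e_1\cdot\x_0&=\tfrac{13}3\eta_2+\tfrac{11}5\eta_3,\\
k=2:&& X_0&=\tfrac{14}3(\xi_3-\xi_1),&\e_2\cdot\x_0&=\tfrac{13}3(\eta_3-\eta_1),\\
k=3:&& X_0&=7-\tfrac{14}5\xi_1-\tfrac{14}3\xi_2,&\e_3\cdot\x_0&=-\tfrac{11}5\eta_1-\tfrac{13}3\eta_2 .
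\end{align*}
Since $\e_1+\e_2+\e_3=0$, they give $\ell_1=\ell_3$ on $B_{123}$. So the line $\ell_3=0$ of $B_{123}$ also belongs to $B_2$, and
\[
B_\emptyset,\ B_1,\ B_{13},\ B_{123},\ B_2
\]
is a closed chain with five moving joints. At $t=\infty$ each axis meets the $X$-axis at right angles, as listed in Table \ref{tab:axes}. This is a Goldberg linkage \cite{Gold}, with link lengths $10,7,7,3,7$, and consecutive axes are skew. The axes $L_2,L_4$ meet the $X$-axis in the same point, while $L_1,L_5$ meet it elsewhere and are not parallel. So the twists span four dimensions, and the motion is a mode of mobility one.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Axis&$L_1$&$L_2$&$L_3$&$L_4$&$L_5$\\\hline
$X$&$-7$&$3$&$10$&$3$&$0$\\
Direction $(Y,Z)$&$(\sqrt3,-1)$&$(4\sqrt3,1)$&$(5\sqrt3,-11)$&$(3\sqrt3,13)$&$(0,1)$\\\hline
\end{tabular}
\caption{Axes of the balanced five-bar mechanism.}
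\label{tab:axes}
\end{table}

Put $\psi=\frac{15\sqrt3}2\,\uu_3\cdot\x^{(3)}(t_3)$. The equations above and (\ref{eq:xk}) give
\begin{align}
15&=3\xi_1+10\xi_2+3\xi_3,&\psi&=-42\eta_1+70\eta_2+33\eta_3+12i\xi_1-30i\xi_2\label{eq:on13}\\
\intertext{on $B_{13}$ and $B_{123}$, and}
15&=10\xi_2+10\xi_3,&\psi&=70\eta_2-65\eta_3-30i\xi_2\label{eq:on23}
\end{align}
on $B_{23}$. Choose the moment forms of Table \ref{tab:five} with $\varepsilon=0$; the body $B_{23}$ is then absent. The other four matrices are positive definite.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
Link&$(k,l)$&Gram matrix of $\xi_k,\xi_l$&Gram matrix of $\eta_k,\eta_l$\\\hline
&&&\\[-2mm]
$B_{123}$&$(2,3)$&$\mat{20}{-15}{15}$&$\mat{40}{-93/4}{15}$\\[4mm]
$B_{13}$&$(1,3)$&$\mat{10}{-4\varepsilon}{20-66\varepsilon}$&$\mat{10}{-(45+34\varepsilon)/4}{20+32\varepsilon}$\\[4mm]
$B_{23}$&$(2,3)$&$\mat{21\varepsilon}{0}{21\varepsilon}$&$\mat{21\varepsilon}{0}{21\varepsilon}$\\[4mm]\hline
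\end{tabular}
\caption{Moment forms for five joints ($\varepsilon=0$) and six joints ($\varepsilon>0$).}
\label{tab:five}
\end{table}

We obtain
\begin{gather*}
\Xi_{12}=\Xi_{23}=-15,\qquad H_{12}=H_{23}=-\tfrac{93}4,\\
\Xi_{13}=15,\qquad H_{13}=\tfrac{15}4,\qquad\Xi_{33}=H_{33}=35 .
\end{gather*}
By (\ref{eq:on13}), the constraints (\ref{eq:F}) and (\ref{eq:P}) for $k=3$ are
\begin{gather*}
3\Xi_{13}+10\Xi_{23}+3\Xi_{33}=0,\\
-42H_{13}+70H_{23}+33H_{33}+12\Xi_{13}-30\Xi_{23}=0,
\end{gather*}
and both hold. By Remark \ref{rem:crank}, the cranks can satisfy these constraints for $k=1,2$, with $\int_{B_1}|\ell_1|^2=20$ and $\int_{B_2}|\ell_2|^2=56$. Then $\Xi_{11}+H_{11}=70$ and $\Xi_{22}+H_{22}=116$. So (\ref{eq:PhiPsi}) holds with
\[
\Phi=\begin{pmatrix}27&-25&-2\\-25&50&-25\\-2&-25&27\end{pmatrix},\qquad
\Psi=\begin{pmatrix}8&8&8\\8&8&8\\8&8&8\end{pmatrix}.
\]
By Theorem \ref{th:crit} the chain is balanced. This proves (c).

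\subsection{Six joints}

Keep the same data and take a small $\varepsilon>0$ in Table \ref{tab:five}. All matrices are now positive definite. By (\ref{eq:on13}) and (\ref{eq:on23}), the left sides of (\ref{eq:F}) and (\ref{eq:P}) for $k=3$ change by multiples of
\[
3(-4-66)+10\cdot21=0,\qquad 42\cdot\tfrac{17}2+33\cdot32-12\cdot4-65\cdot21=0 .
\]
After adjusting the cranks, (\ref{eq:PhiPsi}) holds with $\Phi_{13}$ lowered by $4\varepsilon$ and $\Phi_{11},\Phi_{33}$ raised by $4\varepsilon$. So the five bodies $B_1,B_{13},B_{123},B_{23},B_2$ are balanced. We show that this survives every small change of the data, symmetric or not.

Consider the linear map which sends five arbitrary symmetric forms to the numbers $\int\ell_k\ell_l$ ($k\ne l$) and to the left sides of (\ref{eq:F}) and (\ref{eq:P}). Its values are subject to the obvious symmetry and conjugation relations. For our data it attains all such values, as follows.
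\begin{itemize}
\item On $B_{123}$, the real and imaginary parts of $\ell_1,\ell_2$ are a basis of the affine functions. So this link can give any values to $\int\ell_1\ell_{\pm2}$.
\item In the same way, $B_{13}$ and $B_{23}$ can then give any values to $\int\ell_1\ell_{\pm3}$, $\int\ell_2\ell_{\pm3}$ and $\int|\ell_3|^2$.
\item The complex numbers $\int_{B_{13}}\ell_3^2$ and $\int_{B_{23}}\ell_3^2$ are still free. Up to a scaling of the two equations, they enter (\ref{eq:F}) and (\ref{eq:P}) for $k=3$ with the coefficient vectors $(3,33)$ and $(10,-65)$. These are independent.
\item The cranks give any values to the remaining quantities.
\end{itemize}
The symmetric matrices $\Omega$ with $\Omega_{-k,-l}=\overline{\Omega_{kl}}$ and $\sum_l\Omega_{kl}\n_l=0$ form a vector space. It varies continuously with the data, because the $\n_l$ span $\C^3$. By surjectivity, nearby data admit a nearby solution of (\ref{eq:F})--(\ref{eq:R}), and this solution is still positive definite.

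It remains to check the kinematics. The data form a connected real analytic manifold. So each of the following properties holds on a dense open set as soon as it holds once. By Table \ref{tab:axes}, the two axes of a link can be skew for every link other than $B_{23}$. Exchanging the labels $1$ and $2$ shows this for $B_{23}$ as well. The six twists can span five dimensions, as is shown independently in the next subsection; the motion is then a mode of mobility one. This proves (d).

\subsection{Seven and eight joints}

We shall replace one crank of a balanced six-bar by three links. In the next lemma, $w$ is a complex coordinate across a fixed axis and $h$ is the height along it.

\begin{Lemma}\label{lem:insert}
Let a link turn about the fixed axis $w=0$ and carry a parallel axis $w=d>0$. Suppose that $\int w$ is real and
\begin{equation}
d\int w<\int|w|^2<\tfrac54\,d\int w , \label{eq:insert}
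\end{equation}
the integrals being taken over this link in its own frame. Then the two axes can be joined instead by the three moving links of an antiparallelogram. For every motion, these three links have the momentum which the original link would have.
\end{Lemma}

\begin{Proof}
Put $\mu=\frac1{2d}\int w$ and $\kappa=\int|w|^2-d\int w$, so that $0<\kappa<\mu d^2/2$. Choose $0<l<d$ with $2\mu l^2<\kappa$. For $|\zeta_1|=1$ put
\[
\zeta_2=\frac{d-l\zeta_1}{d\zeta_1-l}.
\]
Then $|\zeta_2|=1$ and $l\zeta_1+d\zeta_1\zeta_2=d+l\zeta_2$. So the side vectors $l\zeta_1$, $d\zeta_1\zeta_2$, $-l\zeta_2$ join $0$ to $d$.

Make each short link equivalent in the plane to a mass $2\mu$ at its pivot $0$ or $d$, a mass $-\mu$ at its other end, and an additional moment of inertia $\kappa$. Make the long link equivalent to masses $\mu$ at both ends and an additional moment of inertia $-\kappa$. The true masses $\mu,2\mu$ are positive, and so are the true central moments of inertia $\kappa-2\mu l^2$ and $\mu d^2/2-\kappa$.

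The masses at the two inner joints cancel. The three links thus have total first moment $2\mu d=\int w$ and total moment of inertia $2\mu d^2+\kappa=\int|w|^2$. Their angular momentum about the axis, relative to the turning frame, is zero, because the angle of the long link is the sum of the other two.

Finally, give each new link zero first moment in $h$, and let its integral of $wh$ be its side vector times $d^{-1}\int wh$. These integrals add up to $\int wh$. Large second moments in $h$ make the moment forms positive definite. We have now matched all quantities which enter the momentum of a planar motion.
\end{Proof}

Take symmetric data with $(\gamma_k)=(-90^\circ,0,90^\circ)$ and $(a_k)=\frac{10}3(-1,0,\lambda)$. The equations (\ref{eq:body}) are
\begin{align*}
k=1:&& X_0&=\tfrac{10}3(-1+\xi_2+\xi_3),&Z_0&=-\tfrac83\eta_2-\tfrac{10}3\eta_3,\\
k=2:&& X_0&=\tfrac{10}3(\xi_3-\xi_1),&Y_0&=\tfrac83(\eta_3-\eta_1),\\
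k=3:&& X_0&=\tfrac{10}3(\lambda-\xi_1-\xi_2),&Z_0&=-\tfrac{10}3\eta_1-\tfrac83\eta_2 .
\end{align*}
On $B_{13}$ we have $\xi_1+\xi_3=1+\lambda$ and $\eta_1=\eta_3$, and $\eta_3,Y_0$ is a basis of the odd functions. So the second axis of $B_1$ is the line $\ell_1=1+\lambda$, parallel to the first. On $B_{23}$ and $B_{123}$ we have $\xi_2+\xi_3=\lambda$.

First let $\lambda=1$, so that $\ell_1=\ell_3$ on $B_{123}$. Use Table \ref{tab:eight} with $\varepsilon=1/20$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
Link&$(k,l)$&Gram matrix of $\xi_k,\xi_l$&Gram matrix of $\eta_k,\eta_l$\\\hline
&&&\\[-2mm]
$B_{123}$&$(2,3)$&$\mat{44}{-32}{24}$&$\mat{68}{-40}{24}$\\[4mm]
$B_{13}$&$(1,3)$&$\mat{1}{1-8\varepsilon}{15+6\varepsilon}$&all entries $1-17\varepsilon$\\[4mm]
$B_{23}$&$(2,3)$&$\mat{1}{0}{\varepsilon}$&$\mat{1}{0}{26\varepsilon}$\\[4mm]\hline
\end{tabular}
\caption{Moment forms for the construction with eight joints.}
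\label{tab:eight}
\end{table}

Then $\int\ell_3=-8+(8-\varepsilon)+\varepsilon=0$. On $B_{13}$ we have $\uu_3\cdot\x^{(3)}(t_3)=-Y_0$. So (\ref{eq:P}) for $k=3$ can be met by the choice of $\int_{B_{13}}\eta_3Y_0$, and we take $\int_{B_{13}}Y_0^2$ large. All three moment forms are then positive definite. Choose the cranks by Remark \ref{rem:crank}, with
\[
\int_{B_1}\ell_1=7+4\varepsilon,\qquad\int_{B_1}|\ell_1|^2=14+33\varepsilon,\qquad\int_{B_2}|\ell_2|^2=14 .
\]
The first value is the one required by (\ref{eq:F}). Now (\ref{eq:PhiPsi}) holds with
\[
\Phi=\begin{pmatrix}24+8\varepsilon&-32&8-8\varepsilon\\-32&64&-32\\8-8\varepsilon&-32&24+8\varepsilon\end{pmatrix},\qquad
\Psi=\begin{pmatrix}8&0&8\\0&0&0\\8&0&8\end{pmatrix}.
\]
So the five bodies are balanced. The crank $B_1$ satisfies (\ref{eq:insert}), which does not depend on the unit of length: with $w=\ell_1$ and $d=2$ it reads $14.4<15.65<18$.

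This solution persists for $\lambda$ near $1$, with the same $\Phi$ and $\Psi$. Indeed, there are eight real conditions which are not left to the cranks or to $\int_{B_{13}}\eta_3Y_0$. At $\lambda=1$ they form a triangular system in eight entries of the table:
\begin{itemize}
\item the off-diagonal entries for $B_{123}$ control $\Xi_{12},H_{12}$;
\item the off-diagonal entries for $B_{23}$ control $\Xi_{23},H_{23}$;
\item $\int_{B_{13}}\xi_1\xi_3$ and $\int_{B_{13}}\eta_3^2$ control $\Xi_{13},H_{13}$;
\item $\int_{B_{13}}\xi_3^2$ controls $\int\ell_3$, and $\int_{B_{23}}\eta_3^2$ controls $\Xi_{33}+H_{33}$.
\end{itemize}
The number $\int_{B_1}\ell_1$ remains real, and (\ref{eq:insert}) remains true.

Fix such a $\lambda\ne1$ and replace $B_1$ as in Lemma \ref{lem:insert}. We obtain a chain with eight joints and a balanced family of motions with the two parameters $t,\zeta_1$. All joints move. To see that this family is a mode, it suffices to show that the twists span $\g$ somewhere.

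For generic $\zeta_1$, the twists $S_1,\dots,S_4$ span $\bu(P)$, where $P$ is the point at infinity of the $Y$-axis. A nonzero twist reciprocal to all $S_j$ would thus be a line through $P$ meeting $L_6,L_7,L_8$. The axes $L_6,L_7$ of $B_{23}$ are given by $\xi_2=1,\eta_3=0$ and by $\xi_2=\lambda,\eta_3=0$. At $t=\infty$ both have direction $(0,3,4)$, and they meet the $X$-axis at $2\lambda+\frac{10}3(\lambda-1)$ and $2\lambda$. So they are distinct and parallel, and for large $t$ their plane does not contain $P$. The line would then have to join $P$ to their common point at infinity. It meets $L_8$, which is the $Z$-axis, only if the direction of $L_7$ lies in the $YZ$-plane. This fails for large finite $t$, because $L_7$ turns about $L_8$. Hence the twists span $\g$, and we have a mode of mobility two.

Omitting $S_2,S_3$ lowers the rank by at most one. So the twists of the underlying six-bar span five dimensions, as used in the previous subsection.

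Now lock $\theta_1$ as in Remark \ref{rem:lock}. With suitable orientations, $\theta_1=f(t)+\arg\zeta_1$ and $\theta_4=g(t)-\arg\zeta_2$, where $f$ and $g$ are not constant. Every other angle is a non-constant function of $t$ alone or of $\zeta_1$ alone. On a generic level curve of $\theta_1$ both parameters vary. The angle $\theta_4$ varies too, since $d\arg\zeta_2/d\arg\zeta_1$ is not constant. We obtain a balanced chain with seven joints and mobility one. Both chains are non-planar, which proves (e).

\subsection{Long chains}

Consider a balanced mode of mobility $m$, and put $r=n-m$. Then $1\le r\le6$, and the twists span at most $r$ dimensions.

We first show that any $r-1$ consecutive angles among $\theta_2,\dots,\theta_{n-1}$ are algebraically dependent on the mode. Suppose that $\theta_{a+1},\dots,\theta_{a+r-1}$ are independent. Near a generic real point they fill an open set, on which the $r+1$ twists $S_a,\dots,S_{a+r}$ are linearly dependent and have constant rank. By the constant rank theorem, every relation among these twists is the velocity of a motion in which all other joints are locked. This motion stays in the mode, since no other component passes nearby. So its momentum is zero, contradicting Theorem \ref{th:red}.

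The empty list of angles is independent, and so is a single angle. Hence $r\ge3$, and in particular $n\ge4$.

Now suppose that $m\ge r-1$. Choose the largest $a$ with $2\le a\le r$ such that $\theta_a,\dots,\theta_r$ are dependent. Then $a\le r-1$, and $\theta_a$ is algebraic over $\theta_{a+1},\dots,\theta_r$. Since $a+r-1\le2r-2\le n-1$, the angles $\theta_{a+1},\dots,\theta_{a+r-1}$ are dependent as well. So the $r$ angles $\theta_a,\dots,\theta_{a+r-1}$ have transcendence degree $\rho\le r-2<m$. Locking them gives a balanced mode with at most $n-r=m$ joints, whose invariants satisfy
\[
m'=m-\rho\ge m-r+2,\qquad 3\le r'\le\rho\le r-2 .
\]
This is impossible for $r\le4$, so in that case $m\le r-2$. For $r=5$ we get $r'=3$ and $m\le m'+3\le4$. For $r=6$ we get $r'\le4$ and $m\le m'+4\le6$. In all cases $n=m+r\le12$.

A planar or spherical chain has $r=3$, hence $m=1$ and $n=4$. This proves (a) and completes the proof of Theorem \ref{th:main}.

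\section{Conclusion}

Table \ref{tab:results} summarizes what is now known about dynamically balanced single loops with revolute joints. We have not decided the cases $9\le n\le12$, and for $5\le n\le8$ we do not claim to have found all balanced geometries. Theorem \ref{th:crit} applies to any collection of the bodies $B_I$, so it can also be used in the search for balanced mechanisms with several loops.

\begin{table}[ht]
\centering
\begin{tabular}{|c||l|c|}
\hline
Joints&Dynamic balancing&Mobility\\\hline\hline
$n\le3$&impossible&\\\hline
$4$&only the planar four-bars of \cite{MSG}&$1$\\\hline
$5$&possible, with skew axes&$1$\\\hline
$6$&possible, for an open family with skew axes&$1$ in our examples\\\hline
$7$&possible&$1$ in our example\\\hline
$8$&possible&$2$ in our example\\\hline
$9\le n\le12$&open&at most $6$\\\hline
$n\ge13$&impossible&\\\hline
\end{tabular}
\caption{Dynamic balancing of closed chains with $n$ revolute joints.}
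\label{tab:results}
\end{table}

\end{document}
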